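\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lemmaA}{Lemma A}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \P {\mathbb{P}}
\def \BB {\mathcal{B}}
\def \NN {\mathcal{N}}
\def \TT {\mathcal{T}}
\def \XX {\mathcal{X}}
\def \ZZ {\mathcal{Z}}
\def \e {\varepsilon}
\def \d {\delta}
\def \l {\lambda}
\def \tran {\mathsf{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{One-bit compressed sensing with structured matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
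\subjclass[2020]{94A12; 60D05; 60G15; 90C05}

\begin{document}

\begin{abstract}
  We show that a random convolution is an optimal device for one-bit compressed sensing, up to
  logarithmic factors. Convolve a signal $x \in \R^n$ with a Gaussian vector and keep the signs at an
  arbitrary fixed set of $m$ positions. With high probability, the linear program of Plan and Vershynin
  recovers the direction of every $s$-sparse $x$ with error $(s/m) \log^{O(1)} n$, and no matrix allows
  an error of smaller order than $s/m$. Neither dithering nor a restriction on the sparsity is needed.
  The same accuracy is attained in time $O(n \log^2 n)$ by an algorithm that tolerates adversarial bit flips.
  For Fourier measurements with thresholds we obtain the error $(s/m)^{1/3} \log^{O(1)} n$, and we show that
  this exponent cannot be improved in general, even for exactly sparse signals.
  The main tool is a uniform law of large numbers, with relative error, for the dependent rows
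  of a Gaussian circulant matrix.
\end{abstract}

\maketitle

\section{Introduction}

In one-bit compressed sensing, introduced by Boufounos and Baraniuk \cite{BB}, an unknown sparse
signal $x \in \R^n$ is observed through
$$
y = \sign(Ax),
$$
where $A$ is a known $m \times n$ matrix with rows $a_t$. The signs carry no information on the norm
of $x$, so the goal is to estimate its direction. Plan and Vershynin \cite{PV} proposed the linear program
\begin{equation} \label{eq:LP}
\min \|x'\|_1 \quad \text{subject to} \quad
y_t \ip{a_t}{x'} \ge 0 \ \text{ for all } t, \qquad \sum_t y_t \ip{a_t}{x'} = m.
\end{equation}
For $A$ with independent standard normal entries, they proved that it recovers all $s$-sparse unit vectors
with error $(s/m)^{1/5}$, up to logarithms. For such matrices the optimal error $s/m$ has since been
attained, again up to logarithms, by a tractable algorithm \cite{MM1}.

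The subject is motivated by simple and fast hardware, and a matrix with $mn$ independent entries is poorly suited to that purpose.
Physical devices typically convolve the signal with a pulse or sample its Fourier transform.
Without quantization, these two {\em structured} schemes are as good as a Gaussian matrix up to
logarithmic factors \cite{KMR, RV}. Is this still true with one bit per measurement?
We prove that the answer is yes for convolutions and no for the Fourier transform, and we find the
right exponent in both cases.

\subsection{Main results}

Let $G$ be a finite abelian group of order $n \ge 2$, for example $\Z_n$, and identify $\R^n$ with $\R^G$.
Let $g$ be a standard normal vector in $\R^n$, and let $\Omega \subseteq G$ be {\em any fixed set} of $m$ points.
The {\em partial Gaussian circulant matrix} $A$ is defined by
\begin{equation} \label{eq:A}
(Ax)_t = (g * x)(t) = \sum_{j \in G} g_{t-j} \, x_j, \qquad t \in \Omega.
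\end{equation}
Throughout the paper,
$$
L = \log_2(2n), \qquad \sigma_s(x) = \min \big\{ \|x - z\|_1 : \; z \text{ is $s$-sparse} \big\},
$$
and $C, c$ are positive absolute constants.

\begin{theorem}[Recovery from the signs of a convolution] \label{thm:main}
  Let $A$ be as in \eqref{eq:A}, let $1 \le s \le n$, and set
  \begin{equation} \label{eq:delta}
  \d = C L^{19} \, \frac{s}{m}.
  \end{equation}
  With probability at least $1 - Cn^{-10}$, for every unit vector $x \in \R^n$,
  every solution $\hat{x}$ of \eqref{eq:LP} with $y = \sign(Ax)$ satisfies
  $$
  \Big\| \frac{\hat{x}}{\|\hat{x}\|_2} - x \Big\|_2 \le \d + \frac{\sigma_s(x)}{\sqrt{s}}.
  $$
\end{theorem}

\begin{corollary}[Sparse and effectively sparse signals] \label{cor:sparse}
  With probability at least $1 - Cn^{-10}$, the error in Theorem~\ref{thm:main} is at most $\d$
  for all $s$-sparse unit vectors, and at most $3\d^{1/3}$ for all unit vectors with $\|x\|_1 \le \sqrt{s}$.
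\end{corollary}

The second bound is trivial if $\d > 1$. Otherwise it follows from the theorem with
$\lceil s\d^{-2/3} \rceil$ in place of $s$.

\begin{remark}[Optimality]
  Both exponents in Corollary~\ref{cor:sparse} are sharp. For $2 \le s \le m$, every matrix and every decoder
  make an error of at least $cs/m$ on some $s$-sparse unit vector \cite{JLBB, ABK}.

  The exponent $1/3$ is sharp for all matrices with standard normal rows, independent or not
  (see \cite{CMY} for earlier lower bounds for such signals).
  Indeed, let $s \ge 4$, $m \ge CsL^2$, $\rho = c(s/mL)^{1/3}$ and $k = \lfloor s/4\rho^2 \rfloor < n$.
  The unit vectors $(\sqrt{1-\rho^2}, \pm\rho/\sqrt{k}, \ldots, \pm\rho/\sqrt{k}, 0, \ldots, 0)$ with $k$ free signs
  have $\ell_1$ norm at most $\sqrt{s}$, and one can choose $e^{c'k}$ of them at mutual distances at least $\rho$.
  A given row separates a given one from $e_1$ with probability at most $\rho/2$.
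  By Markov's inequality, with probability at least $0.9$, half of their sign patterns are within Hamming distance
  $10\rho m$ of $\sign(Ae_1)$. There are at most $e^{10\rho mL} < e^{c'k}/2$ such patterns, so two of them coincide.

  We have not tried to optimize the powers of $L$, which are surely too large.
\end{remark}

\begin{remark}[The measurement scheme]
  The only randomness in \eqref{eq:A} is the vector $g$. The samples may be consecutive or equally spaced,
  and each is compared with zero. The Gaussian distribution cannot be replaced by the Bernoulli one,
  which does not distinguish $e_1$ from $e_1 + e_2/2$, see \cite{PV}.
\end{remark}

Multiplication by $A$ and by $A^\tran$ takes $O(n \log n)$ operations, and this leads to a fast decoder.
Let $H_s$ keep the $s$ largest coordinates of a vector in magnitude and set the others to zero.
Normalized binary iterative hard thresholding \cite{JLBB, FJPY, MM1} starts from any $s$-sparse unit vector $x^{(0)}$ and sets
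\begin{equation} \label{eq:BIHT}
v^{(j)} = x^{(j)} + \frac{\sqrt{\pi/2}}{m} \, A^\tran \big( y - \sign(Ax^{(j)}) \big), \qquad
x^{(j+1)} = \frac{H_s(v^{(j)})}{\|H_s(v^{(j)})\|_2}.
\end{equation}
If $v^{(j)} = 0$, we put $x^{(j+1)} = x^{(j)}$.

\begin{theorem}[Fast and robust recovery] \label{thm:fast}
  Let $A$ and $\d$ be as in Theorem~\ref{thm:main}. With probability at least $1 - Cn^{-10}$ the following holds.
  For every $s$-sparse unit vector $x$, every $\beta \in (0,1]$ and every $y \in \{-1,0,1\}^m$ that differs from $\sign(Ax)$
  in at most $\beta m$ places,
  $$
  \|x^{(j)} - x\|_2 \le 2^{1-j} + \d + C \beta \sqrt{\log(e/\beta)}, \qquad j = 0,1,2,\ldots
  $$
\end{theorem}

Thus $O(\log m)$ iterations, or $O(n \log^2 n)$ arithmetic operations, are enough.

We turn to Fourier measurements. Let $F$ be the Walsh--Hadamard matrix with entries $\pm 1$, or the real
Fourier (Hartley) matrix with entries $\cos(2\pi ij/n) + \sin(2\pi ij/n)$, $0 \le i,j < n$. Here signs alone are not enough,
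since the vectors $(2, \pm 1, 0, \ldots, 0)$ both have positive transforms. So we use thresholds $\tau \in \R^m$,
observe $y = \sign(Ax - \tau)$, and solve the linear program
\begin{equation} \label{eq:LP thresholds}
\min \|x'\|_1 \quad \text{subject to} \quad y_i \big( \ip{a_i}{x'} - \tau_i \big) \ge 0 \ \text{ for all } i.
\end{equation}

\begin{theorem}[Fourier measurements] \label{thm:Fourier}
  Let $1 \le s \le m \le n$.
  \begin{enumerate}[(i)]
  \item Let $\d \in (0,1)$ and $m \ge C \d^{-3} s L^4$. Let $A$ be an $m \times n$ matrix with entries in $[-2,2]$ such that
    \begin{equation} \label{eq:RIP}
    \tfrac{1}{2} \|z\|_2 \le m^{-1/2} \|Az\|_2 \le 2 \|z\|_2 \quad \text{for all $\lceil 400s/\d^2 \rceil$-sparse } z.
    \end{equation}
    Let $\tau_i$ be independent, with density proportional to $(1+|w|)^{-1}$ on $[-2\sqrt{s}, 2\sqrt{s}]$.
    With probability at least $1 - n^{-10}$, for every $x$ with $\|x\|_2 \le 1$ and $\|x\|_1 \le \sqrt{s}$,
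    every solution $\hat{x}$ of \eqref{eq:LP thresholds} satisfies $\|\hat{x} - x\|_2 \le \d$.
  \item Let $n$ be a power of two and $m \le cs^2/L$. Let $A$ consist of any $m$ distinct rows of $F$, and let $\tau \in \R^m$
    be arbitrary. Then there are $s$-sparse vectors $x, x'$ in the unit ball with
    $$
    \sign(Ax - \tau) = \sign(Ax' - \tau) \quad \text{and} \quad \|x - x'\|_2 \ge c (s/m)^{1/3}.
    $$
  \end{enumerate}
\end{theorem}

By \cite{RV}, a random choice of $m$ rows of $F$ satisfies \eqref{eq:RIP} with high probability when $m$ is as in (i).
So in the range covered by (ii), the best error for Fourier measurements is $(s/m)^{1/3}$ up to logarithms.

\subsection{Prior work}

For matrices with independent Gaussian entries, Jacques et al.\ \cite{JLBB} showed that consistent sparse
vectors are within $s/m$ of each other. Here and in the rest of this section we ignore logarithmic factors.
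Matsumoto and Mazumdar proved that \eqref{eq:BIHT} achieves this error \cite{MM1} and tolerates bit flips \cite{MM2}.
Chen and Yuan \cite{CY} obtained the error $(s/m)^{1/3}$ for effectively sparse signals by projected gradient descent.
Instance optimal bounds for nonlinear observations are studied in \cite{CM}.

Much less has been known for structured matrices; see the survey \cite{Dirksen}. The closest result to
Theorem~\ref{thm:main} is due to Dirksen, Jung and Rauhut \cite{DJR}. They consider \eqref{eq:A} with a {\em random} set $\Omega$,
and obtain the error $(s/m)^{1/8}$ for the program \eqref{eq:LP} and $(s/m)^{1/4}$ for one step of hard thresholding.
Their results require $s \lesssim \sqrt{n}$, which they expected to be an artefact of the proof.
Dirksen and Mendelson \cite{DM} allow all $s$ and subgaussian $g$ by adding independent random thresholds,
still with random $\Omega$. Their error is $(s/m)^{1/2}$, which is optimal under the strong analog noise that they permit.
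We do not treat analog noise. We are not aware of an earlier bound below $(s/m)^{1/2}$ for non-adaptive one-bit
samples of a convolution, or of a recovery guarantee for such samples that covers every fixed $\Omega$.

For general matrices with the restricted isometry property, Xu and Jacques \cite{XJ} analyzed a dithered
uniform quantizer, which uses several bits per measurement. We do not know of an earlier guarantee for random
Fourier samples, with one non-adaptive bit each, in which $m$ is nearly linear in $s$.

Several of our tools are borrowed. Maurey's empirical method was applied to Fourier matrices in \cite{RV},
and Krahmer, Mendelson and Rauhut \cite{KMR} used the resulting entropy bound to prove the restricted isometry
property of \eqref{eq:A}. We use the Brascamp--Lieb inequality in the form given by Chen, Dafnis and Paouris \cite{CDP};
it has recently been applied to fast random features in \cite{MSW}. The lemma in our Appendix is a variant of the growth property
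of \cite{DM}. The passage from an approximate invertibility estimate to the convergence of \eqref{eq:BIHT}
follows \cite{FJPY, MM1, MM2}. The main new ingredient is Theorem~\ref{thm:law} below, together with the
conditioning argument that proves it.

\subsection{Notation and organization of the paper}

The values of $C, c, c'$ may differ between occurrences, while numbered constants are fixed. Sparsity levels are positive integers.
We set $\sign(0) = 0$ and $w_+ = \max(w,0)$. The standard Gaussian measure on $\R^n$ is $\gamma$,
the Frobenius norm is $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. As in \cite{PV},
$K_{n,k} = \{ z \in \R^n : \|z\|_2 \le 1, \ \|z\|_1 \le \sqrt{k} \}$.

Section~\ref{sec:strategy} states the uniform law of large numbers and derives Theorem~\ref{thm:main} from it and two
deterministic lemmas. Section~\ref{sec:geometry} contains the entropy estimates, and Section~\ref{sec:law} proves
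the uniform law. The two lemmas and Theorem~\ref{thm:fast} are proved in Section~\ref{sec:recovery}, and
Theorem~\ref{thm:Fourier} in Section~\ref{sec:Fourier}. The Appendix contains a chaining bound.

\section{Strategy of the proof} \label{sec:strategy}

Until Section~\ref{sec:Fourier}, $A$ is the matrix \eqref{eq:A}. Its rows are standard normal vectors, all of them
permutations of one another. We show that their empirical measure
$$
\mu_A(Q) = \frac{1}{m} \, \big| \{ t \in \Omega : \; a_t \in Q \} \big|
$$
is nevertheless close to $\gamma$ in sparse directions. An {\em $s$-sparse box} is a set
$$
Q = \big\{ a \in \R^n : \; \ip{a}{x_i} \in I_i \text{ for } i = 1,2,3 \big\},
$$
where $x_1, x_2, x_3$ are $s$-sparse vectors and $I_1, I_2, I_3 \subseteq \R$ are arbitrary intervals.

\begin{theorem}[Uniform law of large numbers] \label{thm:law}
  Let $1 \le s \le n$ and $\e \in (0,1]$. With probability at least $1 - n^{-10}$, all $s$-sparse boxes $Q$ satisfy
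  $$
  |\mu_A(Q) - \gamma(Q)| \le \e \, \gamma(Q) + \frac{C L^{13}}{\e^3} \cdot \frac{s}{m}.
  $$
\end{theorem}

For independent rows, estimates of this kind follow from Vapnik--Chervonenkis theory. The relative form of
the error is what gives the rate $s/m$. If unit vectors $x, x'$ make an angle $\theta$, the wedge
$\{ \ip{a}{x} > 0 > \ip{a}{x'} \}$ has Gaussian measure $\theta/2\pi$. So the hyperplanes $a_t^\perp$ cut
the set of $s$-sparse unit vectors into cells of diameter at most $CL^{13} s/m$.

To see the difficulty, let $\Omega = G$ and let $x$ be the normalized indicator of a subgroup of order $s$.
Then $g * x$ takes only $m/s$ different values, and these are all positive with probability $2^{-m/s}$.
A union bound over $e^{s \log n}$ signals therefore needs $m \ge s^2$. The usual chaining does not apply directly either,
since the indicator of a thin wedge is far from being Lipschitz.

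Our argument uses the fact that signals with strongly dependent samples are rare.
Dependence of strength $p$ comes from a part of the spectrum that occupies about $n/p$ frequencies. Such parts of sparse
signals have entropy about $s/p$, {\em at every scale} (Lemma~\ref{lem:bandlimited}). We reveal the Fourier coefficients of $g$ in
stages, indexed by dyadic values of $p$, beginning with those where the spectrum of the signal is largest.
At stage $p$, the Brascamp--Lieb inequality gives a Chernoff bound whose exponent is $p$ times smaller
than in the independent case. The entropy is also $p$ times smaller, and the two factors cancel.

\medskip

The recovery theorems use only the following two properties of $A$. Put
$$
\d_k = C_1 L^{13} \, \frac{k}{m}, \qquad b = C_1 L^{3/2}.
$$

\begin{definition}[Regularity]
  The matrix $A$ is $k$-regular if
  \begin{equation} \label{eq:reg boxes}
  |\mu_A(Q) - \gamma(Q)| \le \gamma(Q)/32 + \d_k \quad \text{for all $k$-sparse boxes } Q,
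  \end{equation}
  and all $z \in K_{n,k}$ satisfy
  \begin{equation} \label{eq:reg tails}
  \mu_A \big\{ |\ip{a}{z}| > b \big\} \le \d_k, \qquad
  \frac{1}{m} \sum_{t \in \Omega} \big( |\ip{a_t}{z}| - b \big)_+ \le \d_k.
  \end{equation}
\end{definition}

If $C_1$ is large enough and $k \le n$, then $A$ is $k$-regular with probability at least $1 - 3n^{-10}$.
Indeed, \eqref{eq:reg boxes} is Theorem~\ref{thm:law}, and \eqref{eq:reg tails} is proved in the Appendix.
The next two lemmas are deterministic.

\begin{lemma}[Separation] \label{lem:separation}
  Let $A$ be $k$-regular and $k \ge 2s$. Then all unit vectors $x, x' \in \R^n$ satisfy
  $$
  \mu_A \big\{ \ip{a}{x} > 0 > \ip{a}{x'} \big\}
  \ge \frac{\|x - x'\|_2}{4\pi} - Cb \, \frac{\sigma_s(x) + \sigma_s(x')}{\sqrt{k}} - 3\d_k.
  $$
\end{lemma}

\begin{lemma}[Effective sparsity of the error] \label{lem:error}
  Let $A$ be $k$-regular with $k \ge Cb^2 s$ and $\d_k \le c$. Let $x$ be a unit vector with $\sigma_s(x) \le 2\sqrt{s}$,
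  let $\hat{x}$ solve \eqref{eq:LP} with $y = \sign(Ax)$, and put $h = \hat{x}/\|\hat{x}\|_2 - x$. Then
  $$
  \|h\|_1 \le 4\sigma_s(x) + Cb\sqrt{s} \, \|h\|_2.
  $$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k = \lceil C_2 b^4 s \rceil$ with $C_2$ large, so that $\d_k$ is of order $L^{19} s/m$.
The error never exceeds $2$, so we may assume $\d \le 2$ and $\sigma_s(x) \le 2\sqrt{s}$. If the constant in \eqref{eq:delta}
is large, this gives $\d_k \le c$ and $k \le n$. Suppose that $A$ is $k$-regular.

Put $\bar{x} = \hat{x}/\|\hat{x}\|_2$ and $h = \bar{x} - x$. Since $\hat{x}$ is feasible, no row satisfies
$\ip{a_t}{x} > 0 > \ip{a_t}{\bar{x}}$. Also $\sigma_s(\bar{x}) \le \sigma_s(x) + \|h\|_1$. Hence the two lemmas give
$$
\frac{\|h\|_2}{4\pi} \le \frac{Cb}{\sqrt{k}} \big( \sigma_s(x) + b\sqrt{s} \, \|h\|_2 \big) + 3\d_k
\le \frac{C}{\sqrt{C_2}} \Big( \frac{\sigma_s(x)}{\sqrt{s}} + \|h\|_2 \Big) + 3\d_k.
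$$
For large $C_2$ it follows that $\|h\|_2 \le \sigma_s(x)/\sqrt{s} + 24\pi\d_k$, as required.
\end{proof}

\section{Geometry of signal sets in the frequency domain} \label{sec:geometry}

We treat the three vectors that define a box as the columns of one matrix. For a real $n \times 3$ matrix $Z$
with rows $Z(j)$, $j \in G$, and a character $\chi \in \widehat{G}$, let
$$
\widehat{Z}(\chi) = \sum_{j \in G} \overline{\chi(j)} \, Z(j) \in \mathbb{C}^3, \qquad
\|Z\|_* = \max_{\chi} \|\widehat{Z}(\chi)\|_2.
$$
We call $Z$ {\em $s$-sparse} if it has at most $s$ nonzero rows. A {\em frequency set} is a set $T \subseteq \widehat{G}$
closed under conjugation, and $P_T$ is the orthogonal projection in $\R^n$ onto the vectors whose Fourier
transform vanishes outside $T$. Projections and convolutions act on matrices column by column. We have $\|P_T Z\|_* \le \|Z\|_*$, and
by Parseval's identity and the Cauchy--Schwarz inequality,
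\begin{equation} \label{eq:norms}
\|P_T Z\|_F \le \sqrt{\frac{|T|}{n}} \, \|Z\|_*, \qquad
\|v * Z\|_F \le \|v\|_2 \|Z\|_*, \qquad
\|Z\|_* \le \sqrt{s} \, \|Z\|_F \ \text{ if $Z$ is $s$-sparse}.
\end{equation}
We begin with a known estimate \cite{RV, KMR}.

\begin{lemma}[Entropy of sparse signals] \label{lem:Maurey}
  For $u > 0$, the $s$-sparse matrices with $\|Z\|_F \le 1$ can be partitioned into at most
  $\exp(CsL^2/u^2)$ parts of diameter at most $u$ in the norm $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
If $u \ge 2\sqrt{s}$, one part is enough by \eqref{eq:norms}. Otherwise let $k = \lceil CsL/u^2 \rceil$.
A column $z$ of $Z$ has $\|z\|_1 \le \sqrt{s}$, so it is the mean of a random vector with values in
$\{0\} \cup \{\pm\sqrt{s} \, e_j\}_{j \in G}$. The Fourier coefficients of this random vector are bounded by $\sqrt{s}$.
By Hoeffding's inequality and a union bound over the $n$ characters, with positive probability the average of $k$ independent copies
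has all Fourier coefficients within $u/4$ of those of $z$. Thus $Z$ is within $u/2$ of one of $(2n+1)^{3k}$ fixed matrices.
\end{proof}

For signals whose spectrum is concentrated on a small set, this estimate can be iterated.
In the next lemma the norm of $Z$ may be polynomially large, at the cost of one more factor $L$.

\begin{lemma}[Entropy of almost band-limited sparse signals] \label{lem:bandlimited}
  Let $T$ be a frequency set, and let $u > 0$ satisfy $u^2 |T| \le n$. The $s$-sparse matrices with
  $\|Z\|_F \le 2n^2$ and $\|P_{T^c} Z\|_F \le 2$ can be partitioned into at most $\exp(CsL^3/u^2)$ parts,
  each of diameter at most $8$ in $\|\cdot\|_F$ and at most $u$ in $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Take any set of such matrices whose Frobenius diameter is at most $D$, where $D \ge 16$.
After subtracting one of its elements and dividing by $D$, we can apply Lemma~\ref{lem:Maurey} with sparsity $2s$.
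This splits the set into at most $\exp(CsL^2/u^2)$ parts of $\|\cdot\|_*$-diameter at most $uD/16$.
If $Z, Z'$ are in the same part, then by \eqref{eq:norms},
$$
\|Z - Z'\|_F \le \|P_T(Z - Z')\|_F + 4 \le D/16 + 4 \le D/2.
$$
Start with the least power of two $D \ge 4n^2$, and repeat the step in every part with $D/2, D/4, \ldots, 16$.
There are at most $CL$ steps, and the last one produces the required diameters.
\end{proof}

Let $\XX$ be the set of $s$-sparse $n \times 3$ matrices with unit columns. For $X \in \XX$ and a frequency set $T$,
define the {\em residual covariance}
$$
\Sigma_T(X) = X^\tran P_{T^c} X + n^{-4} \Id.
$$
It decreases as $T$ grows, and $n^{-4} \Id \preceq \Sigma_T(X) \preceq 4 \Id$. Note that
\begin{equation} \label{eq:trace}
\Sigma_T(X) \preceq \Gamma \quad \text{implies} \quad
\|P_{T^c} X \Gamma^{-1/2}\|_F^2 = \tr \big( \Gamma^{-1} X^\tran P_{T^c} X \big) \le 3.
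\end{equation}

\begin{lemma}[Partition adapted to a frequency set] \label{lem:partition}
  Let $u > 0$, $u^2 |T| \le n$ and $\eta \in (0,1]$. There is a partition of $\XX$ into at most
  $(Cn^4/\eta)^6 \exp(CsL^3/u^2)$ cells, and a positive definite matrix $\Gamma$ for each cell, such that
  all $X, Y$ in the cell satisfy
  $$
  \Sigma_T(X) \preceq \Gamma \preceq (1+\eta) \Sigma_T(X), \qquad
  \|(X-Y) \Gamma^{-1/2}\|_F \le 8, \qquad
  \|(X-Y) \Gamma^{-1/2}\|_* \le u.
  $$
\end{lemma}

\begin{proof}
Obtain $\Gamma$ from $\Sigma_T(X) + (\eta/2n^4) \Id$ by rounding the entries down to multiples of $\eta/6n^4$.
Then $\Sigma_T(X) \preceq \Gamma \preceq \Sigma_T(X) + \eta n^{-4} \Id \preceq (1+\eta)\Sigma_T(X)$, and $\Gamma$ takes at most
$(Cn^4/\eta)^6$ values. For a fixed value, the matrices $X\Gamma^{-1/2}$ satisfy the hypotheses of
Lemma~\ref{lem:bandlimited}, by \eqref{eq:trace} and since $\Gamma \succeq n^{-4} \Id$. Apply that lemma to them.
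\end{proof}

\begin{definition}[Flatness]
  A matrix $X \in \XX$ is $p$-flat off $T$ if $\|P_{T^c} X \, \Sigma_T(X)^{-1/2}\|_*^2 \le p$.
\end{definition}

Flatness is measured relative to the energy that remains outside $T$, however small it is.
We now show that every signal becomes flat after few frequencies are removed, and that these frequencies can be chosen from a short list.

\begin{lemma}[Flattening] \label{lem:flattening}
  There is an absolute constant $C_0 \ge 576$ with the following property. For $1 \le p \le 6s$ there is a family
  $\TT_p$ of frequency sets such that
  $$
  \log |\TT_p| \le C_0 s L^5/p, \qquad |T| \le C_0 L n/p \ \text{ for all } T \in \TT_p,
  $$
  and every $X \in \XX$ is $p$-flat off some $T \in \TT_p$.
\end{lemma}

\begin{proof}
Let $J = \lfloor 12L \rfloor$ and $u = \frac{1}{24}\sqrt{p/L}$. For every frequency set $T$ with $|T| \le 576Ln/p$, fix the partition
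of Lemma~\ref{lem:partition} with this $u$ and $\eta = 1$, and fix a representative of each cell.

Given $X$, we construct sets $\emptyset = T_0 \subseteq T_1 \subseteq \cdots \subseteq T_J$ with $|T_j| \le 48jn/p$.
Let $Y$ and $\Gamma$ be the representative and the matrix of the cell of $X$ in the partition for $T_j$. Put
$$
T_{j+1} = T_j \cup \big\{ \chi : \; \|\widehat{Y}(\chi) \Gamma^{-1/2}\|_2 > \sqrt{p}/4 \big\}.
$$
This is a frequency set because $Y$ is real. By \eqref{eq:trace} and Parseval's identity,
$\sum_{\chi \notin T_j} \|\widehat{Y}(\chi) \Gamma^{-1/2}\|_2^2 \le 3n$, so at most $48n/p$ frequencies are added.
The set $T_{j+1}$ is determined by $T_j$ and the cell. Since $p \le 6s$, there are at most $\exp(CsL^4/p)$ cells.
So the family $\TT_p$ of all sets $T_j$ that arise from all $X \in \XX$ has the stated size.

Write $\Sigma_j = \Sigma_{T_j}(X)$. Since $\Sigma_{j+1} \preceq \Sigma_j$, either $\Sigma_{j+1} \succeq \frac{1}{2} \Sigma_j$ or
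$\det \Sigma_{j+1} \le \frac{1}{2} \det \Sigma_j$. All the determinants lie in $[n^{-12}, 64]$, so the first alternative
holds for some $j < J$. For this $j$ we have $\Sigma_{j+1} \succeq \frac{1}{4} \Gamma$. Hence every $\chi \notin T_{j+1}$ satisfies
$$
\|\widehat{X}(\chi) \Sigma_{j+1}^{-1/2}\|_2 \le 2 \|\widehat{X}(\chi) \Gamma^{-1/2}\|_2 \le 2 \big( \sqrt{p}/4 + u \big) \le \sqrt{p}.
$$
Thus $X$ is $p$-flat off $T_{j+1}$.
\end{proof}

\section{The uniform law of large numbers} \label{sec:law}

Here we prove Theorem~\ref{thm:law}. After replacing $s$ by $\min(3s,n)$, it is enough to consider the sets
$Q = \{ a : a^\tran X \in B \}$, where $X \in \XX$ and $B \subseteq \R^3$ is a product of three intervals.
Note that $a_t^\tran X = (g * X)(t)$. Elements of $\R^3$ are written as rows.

Until the last step, $B$ belongs to the family $\BB$ of products of three closed intervals, possibly empty,
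with endpoints in $\{\pm\infty\} \cup (\frac{1}{n}\Z \cap [-n,n])$. We have $\log |\BB| \le CL$.

\subsection{Step 1: Conditional counts}

Let $\zeta$ and $\zeta_t$, $t \in \Omega$, be standard normal vectors in $\R^3$, independent of each other and of $g$.
Consider the slightly perturbed count
$$
N(X,B) = \big| \{ t \in \Omega : \; (g * X)(t) + n^{-2} \zeta_t \in B \} \big|.
$$
For a frequency set $T$ we have $g * X = g * P_T X + g * P_{T^c} X$. The two terms are functions of the independent
vectors $P_T g$ and $P_{T^c} g$, respectively. For every $t$, the vector $(g * P_{T^c} X)(t) + n^{-2}\zeta_t$ has covariance $\Sigma_T(X)$.
Therefore the conditional expectation of $N(X,B)$ given $P_T g$ is
\begin{equation} \label{eq:M}
M_T(X,B) := \sum_{t \in \Omega} \P_\zeta \big\{ (g * P_T X)(t) + \zeta \, \Sigma_T(X)^{1/2} \in B \big\}.
\end{equation}
Up to the perturbation, $M_\emptyset$ is $m\gamma(Q)$ and $M_{\widehat{G}}$ is $m\mu_A(Q)$. We shall pass from one to the other in
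$O(L)$ moves.

\subsection{Step 2: One move for a fixed signal}

We use the following case of \cite[Theorem~1(i)]{CDP}. Let $\xi_1, \ldots, \xi_m$ be jointly Gaussian vectors, each of them
standard normal in $\R^3$, whose joint covariance matrix is at most $q \Id$. Then for all measurable $f_t \ge 0$,
\begin{equation} \label{eq:BL}
\E \prod_t f_t(\xi_t) \le \prod_t \big( \E f_t(\xi_t)^q \big)^{1/q}.
\end{equation}

\begin{lemma}[Concentration] \label{lem:concentration}
  Let $T \subseteq U$ be frequency sets, let $p \ge 1$, and let $Y \in \XX$ be $p$-flat off $T$.
  Then for $B \in \BB$, $\e \in (0,1]$ and $\l > 0$,
  $$
  \P \Big\{ |M_U(Y,B) - M_T(Y,B)| > \e M_T(Y,B) + \frac{2p\l}{\e} \Big\} \le 2e^{-\l}.
  $$
\end{lemma}

\begin{proof}
Condition on $P_T g$, which fixes $M_T$. The vectors
$$
\xi_t = \big( (g * P_{T^c} Y)(t) + n^{-2} \zeta_t \big) \, \Sigma_T(Y)^{-1/2}, \qquad t \in \Omega,
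$$
are standard normal. By \eqref{eq:norms} and flatness, the linear map $g \mapsto g * P_{T^c} Y \Sigma_T(Y)^{-1/2}$ has norm at most $\sqrt{p}$.
The matrix $n^{-2} \Sigma_T(Y)^{-1/2}$ has norm at most $1$. So the joint covariance of the $\xi_t$ is at most $q \Id$ with $q = 2p$.

Write $N = \sum_t \phi_t(\xi_t)$, where the $\phi_t$ are indicator functions. For every real $\theta$, \eqref{eq:BL} gives
$$
\E e^{\theta N/q} \le \prod_t \big( 1 + (e^\theta - 1) \E \phi_t(\xi_t) \big)^{1/q} \le \exp \big( (e^\theta - 1) M_T/q \big).
$$
Since $M_U = \E [N \,|\, P_U g]$ and $T \subseteq U$, Jensen's inequality allows us to replace $N$ by $M_U$ on the left.
For $\theta = \pm\e$ we have $e^\theta - 1 \le \theta + \e^2$, and thus
$\E \exp(\pm\e(M_U - M_T)/q) \le \exp(\e^2 M_T/q)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Step 3: One move for all flat signals}

The part of $g$ that has not been revealed smooths the indicator in \eqref{eq:M}. As a result, $M_T$ is
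stable in the multiplicative sense under small changes of the signal.

\begin{lemma}[Comparison of Gaussian measures] \label{lem:comparison}
  Let $0 < \alpha \le 1/L$. Let $\nu, \nu'$ be Gaussian measures on $\R^3$ with means $v, v'$ and covariances $\Sigma, \Sigma'$.
  Suppose that both covariances lie between $(1+\alpha)^{-1}\Gamma$ and $\Gamma$ for a positive definite $\Gamma$, and
  $\|(v - v')\Gamma^{-1/2}\|_2 \le \alpha$. Then $\nu(B) \le (1 + C\alpha L) \, \nu'(B) + 1/n$ for all Borel sets $B$.
\end{lemma}

\begin{proof}
By an affine change of variables, we may assume $\Gamma = \Id$ and $v = 0$. The set $\{ \|w\|_2 > C\sqrt{L} \}$ has
$\nu$-measure at most $1/n$. At every other point $w$,
$$
\log \frac{d\nu}{d\nu'}(w) \le \frac{3\alpha}{2} + \frac{1+\alpha}{2} \big( \|w\|_2 + \alpha \big)^2 - \frac{1}{2} \|w\|_2^2 \le C\alpha L.
$$
Since $\alpha L \le 1$, the claim follows.
\end{proof}

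To add up relative and additive errors, we use the metric
$$
d_R(v,w) = \Big| \log \frac{v + R}{w + R} \Big| \quad \text{on } [0,\infty), \qquad \text{where } R > 0.
$$

\begin{lemma}[Uniform estimate for one move] \label{lem:move}
  Let $1 \le p \le 6s$, and let $T \subseteq U$ be frequency sets with $|U| \le 3C_0 Ln/p$. Let $\e \in (0,1]$, and put
  $\l = 4C_0 sL^5/p$ and $R = CsL^9/\e^4$. With probability at least $1 - 6e^{-\l}$,
  $$
  d_R \big( M_T(X,B), M_U(X,B) \big) \le \e
  $$
  for all $B \in \BB$ and all $X \in \XX$ that are $p$-flat off $T$.
\end{lemma}

\begin{proof}
Let $\eta = c\e L^{-5/2}$ and $u^2 = \eta^2 p/(3C_0 L)$, so that $u^2 |U| \le \eta^2 n$.
Apply Lemma~\ref{lem:partition} with these parameters to $T$ and to $U$, and take the common refinement of the two partitions.
It has at most
$$
\exp \big( CsL^4/(\eta^2 p) \big) = \exp \big( C'sL^9/(\e^2 p) \big)
$$
cells. In each cell that contains a matrix that is $p$-flat off $T$, fix one such matrix $Y$.

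{\em The representatives.} Apply Lemma~\ref{lem:concentration} with $\e/8$ in place of $\e$ and a large multiple of
$sL^9/(\e^2 p)$ in place of $\l$. By a union bound, with probability at least $1 - 2e^{-\l}$,
all representatives $Y$ and all $B \in \BB$ satisfy
$$
|M_U(Y,B) - M_T(Y,B)| \le \frac{\e}{8} M_T(Y,B) + \frac{CsL^9}{\e^3} \le \frac{\e}{8} \big( M_T(Y,B) + R \big).
$$
The parameter $p$ has cancelled. It follows that $d_R(M_T(Y,B), M_U(Y,B)) \le \e/4$.

{\em The other signals.} Let $V$ be either $T$ or $U$. Let $X$ lie in the cell of $Y$, and let $\Gamma$ be the matrix of their common cell
in the partition for $V$. The matrix $Z = (X - Y)\Gamma^{-1/2}$ is $2s$-sparse, and by \eqref{eq:norms},
$$
\|Z\|_F \le 8, \qquad \|Z\|_* \le u, \qquad \|P_V Z\|_F \le \eta.
$$
By Lemma~A in the Appendix, with probability at least $1 - 2e^{-\l}$ every matrix with these properties satisfies
$$
\|(g * P_V Z)(t)\|_2 \le \alpha := C\eta L^{3/2}
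$$
for all $t$ outside a set of cardinality at most
$$
\frac{C(L^4 s + u^2 \l)}{\eta^2 L^3} \le \frac{CsL^6}{\e^2}.
$$
Here we used that $u^2 \l \le 2sL^4$. For the remaining $t$, Lemma~\ref{lem:comparison} applies to the $t$-th terms of
$M_V(X,B)$ and $M_V(Y,B)$, in either order. The factor $1 + C\alpha L$ is at most $1 + \e/8$ if the constant in $\eta$ is small.
Each exceptional term is at most $1$, and $m \le n$. Hence
$$
M_V(X,B) \le (1 + \e/8) \, M_V(Y,B) + CsL^6/\e^2,
$$
and the same holds with $X$ and $Y$ exchanged. The last term is at most $\e R/8$, so
$d_R(M_V(X,B), M_V(Y,B)) \le \e/8$. The triangle inequality for $d_R$ completes the proof.
\end{proof}

\subsection{Step 4: Putting the moves together}

Choose $J$ with $3s \le 2^J < 6s$. Every $X \in \XX$ is $2^J$-flat off $\emptyset$, by \eqref{eq:norms} and \eqref{eq:trace}.
It is also trivially $1$-flat off $\widehat{G}$. So in Lemma~\ref{lem:flattening} we may take
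$\TT_{2^J} = \{\emptyset\}$ and $\TT_1 = \{\widehat{G}\}$.

For every $p \in \{2, 4, \ldots, 2^J\}$ and all $T \in \TT_p$ and $T' \in \TT_{p/2}$, apply Lemma~\ref{lem:move} to the two pairs
$T \subseteq T \cup T'$ and $T' \subseteq T \cup T'$, with $\e/4J$ in place of $\e$. Since $J \le CL$, we have $R \le CsL^{13}/\e^4$.
The probability that one of these applications fails is at most
$$
\sum_p 12 \exp \big( 3C_0 sL^5/p - 4C_0 sL^5/p \big) \le 12 J \exp(-C_0 L^5/6) \le n^{-10}.
$$
Suppose that none fails. Given $X \in \XX$, choose $T_j \in \TT_{2^j}$, $0 \le j \le J$, such that $X$ is $2^j$-flat off $T_j$.
Then $X$ is $2^j$-flat off both $T_j$ and $T_{j-1}$. Passing through $T_j \cup T_{j-1}$, we get
$d_R(M_{T_j}, M_{T_{j-1}}) \le \e/2J$. Summing over $j$ gives $d_R(M_\emptyset, M_{\widehat{G}}) \le \e/2$, and therefore
\begin{equation} \label{eq:smoothed law}
|M_{\widehat{G}}(X,B) - M_\emptyset(X,B)| \le \e M_\emptyset(X,B) + CsL^{13}/\e^3
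\quad \text{for all } X \in \XX, \ B \in \BB.
\end{equation}

It remains to remove the perturbation and the grid. Let $B = I_1 \times I_2 \times I_3$ be arbitrary and $Q = \{a : a^\tran X \in B\}$.
Let $I_i^+$ be the smallest grid interval that contains the $1/n$-neighborhood of $I_i$. Let $I_i^-$ be the largest one whose
$1/n$-neighborhood lies in $I_i$. Denote the products by $B^\pm \in \BB$. Since $\P\{ \|n^{-2}\zeta\|_\infty \ge 1/n \} \le C/n$ and $m \le n$,
$$
M_{\widehat{G}}(X,B^-) - C \le m \mu_A(Q) \le M_{\widehat{G}}(X,B^+) + C.
$$
The set $I_i^+ \setminus I_i^-$ is covered by $\{|w| \ge n-1\}$ and two intervals of length $4/n$.
If $a$ has distribution $\gamma$, each coordinate of $a^\tran X$ is standard normal. It follows that
$|M_\emptyset(X,B^\pm) - m\gamma(Q)| \le C$. Now \eqref{eq:smoothed law} for $B^\pm$ proves Theorem~\ref{thm:law}.
\qed

\section{From regularity to recovery} \label{sec:recovery}

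\subsection{The linear program}

Let $k \ge 2s$. The vector $x - H_k(x)$ has $\ell_1$ norm at most $\sigma_s(x)$, and its entries are bounded by
$\sigma_s(x)/(k-s)$. Hence
\begin{equation} \label{eq:tail}
x - H_k(x) \in \frac{2\sigma_s(x)}{\sqrt{k}} \, K_{n,k}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
Let $\kappa = 2(\sigma_s(x) + \sigma_s(x'))/\sqrt{k}$. We may assume $\kappa \le 1/2$, since otherwise the bound is negative.
Put $x_0 = H_k(x)$ and $x_0' = H_k(x')$. By \eqref{eq:tail}, these vectors have norm at least $1/2$, and the angle between
them is at least $\|x - x'\|_2 - 4\kappa$. So the $k$-sparse box
$$
Q = \big\{ \ip{a}{x_0} > b\kappa, \ \ip{a}{x_0'} < -b\kappa \big\}
\quad \text{has} \quad \gamma(Q) \ge \frac{\|x - x'\|_2}{2\pi} - Cb\kappa.
$$
By \eqref{eq:reg boxes}, $\mu_A(Q) \ge \gamma(Q)/2 - \d_k$. By \eqref{eq:reg tails} and \eqref{eq:tail}, all but $2\d_k m$ rows satisfy
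$|\ip{a_t}{x - x_0}| \le b\kappa$ and $|\ip{a_t}{x' - x_0'}| \le b\kappa$. Every such row in $Q$ has $\ip{a_t}{x} > 0 > \ip{a_t}{x'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Consider the linear functional $\ell(z) = \frac{1}{m} \sum_t y_t \ip{a_t}{z}$. By \eqref{eq:reg tails} and homogeneity,
\begin{equation} \label{eq:ell}
|\ell(z)| \le \frac{1}{m} \|Az\|_1 \le 2b \big( \|z\|_2 + \|z\|_1/\sqrt{k} \big) \quad \text{for all } z \in \R^n.
\end{equation}
Next we check that $\ell(x) = \frac{1}{m}\|Ax\|_1 \ge c'$. By \eqref{eq:tail} and the hypotheses, $x - H_k(x) \in \frac{1}{2b} K_{n,k}$.
In particular $\|H_k(x)\|_2 \ge 1/2$, so the half-space $\{ \ip{a}{H_k(x)} > 1 \}$ has Gaussian measure at least $0.02$.
By \eqref{eq:reg boxes} and \eqref{eq:reg tails}, a fraction at least $0.01 - 2\d_k$ of the rows have $\ip{a_t}{x} > 1/2$.
This gives $\ell(x) \ge c'$.

The vector $x/\ell(x)$ is feasible for \eqref{eq:LP}, and $\hat{x} = (x+h)/\ell(x+h)$ with $\ell(x+h) > 0$. By optimality,
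$\|x + h\|_1 \le \|x\|_1 \, \ell(x+h)/\ell(x)$. Since $\|x\|_1 \le \sqrt{s} + \sigma_s(x) \le 3\sqrt{s}$, \eqref{eq:ell} yields
$$
\|x + h\|_1 \le \|x\|_1 + Cb\sqrt{s} \big( \|h\|_2 + \|h\|_1/\sqrt{k} \big).
$$
On the other hand, the triangle inequality on the support of $H_s(x)$ and on its complement gives
$$
\|x + h\|_1 \ge \|x\|_1 - 2\sigma_s(x) + \|h\|_1 - 2\sqrt{s} \, \|h\|_2.
$$
Compare the two bounds, and use that $Cb\sqrt{s/k} \le 1/2$.
\end{proof}

\subsection{Iterative hard thresholding}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We may assume $\d \le 2$, so that $k := 2s \le n$. Suppose that $A$ is $k$-regular. Below, $\E$ is the expectation over a
standard normal vector $a$. Let $x, x', z$ be $k$-sparse unit vectors, let $I, I'$ be intervals, let $r \ge 0$, and put
$$
f(a) = \mathbf{1}\big\{ \ip{a}{x} \in I, \ \ip{a}{x'} \in I' \big\} \, \big( \ip{a}{z} - r \big)_+ .
$$
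Then $f$ is the integral over $w > r$ of the indicators of the boxes $\{ \ip{a}{x} \in I, \ \ip{a}{x'} \in I', \ \ip{a}{z} > w \}$.
For $w \le b$ we use \eqref{eq:reg boxes}. The values $w > b$ contribute at most $\d_k$ to the empirical mean by \eqref{eq:reg tails},
and at most $e^{-b^2/2} \le \d_k$ to the expectation. Thus
\begin{equation} \label{eq:weighted}
\Big| \frac{1}{m} \sum_t f(a_t) - \E f \Big| \le \frac{1}{32} \E f + 2b\d_k.
\end{equation}

The function $\Phi(a) = (\sign\ip{a}{x} - \sign\ip{a}{x'}) \ip{a}{z}$ is a linear combination of twelve disjointly supported functions
of this type, with $r = 0$, directions $\pm z$, and coefficients bounded by $2$. Its mean is $\sqrt{2/\pi} \, \ip{x - x'}{z}$.
Let $a'$ be the projection of $a$ onto a plane containing $x$ and $x'$. The event that the two signs differ has probability at most
$\|x - x'\|_2/2$ and depends only on the direction of $a'$. It is therefore independent of $\|a'\|_2 + |\ip{a - a'}{z}|$,
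which bounds $|\ip{a}{z}|$ and has mean at most $3$. Hence $\E|\Phi| \le 3\|x - x'\|_2$, and \eqref{eq:weighted} gives
\begin{equation} \label{eq:invertibility}
\Big| \frac{\sqrt{\pi/2}}{m} \sum_t \Phi(a_t) - \ip{x - x'}{z} \Big| \le \frac{1}{8} \|x - x'\|_2 + Cb\d_k.
\end{equation}
Next, use \eqref{eq:weighted} with $I = I' = \R$ and $r = \sqrt{2\log(e/\beta)}$. For every set $E$ of at most $\beta m$ rows,
\begin{equation} \label{eq:flips}
\frac{1}{m} \sum_{t \in E} |\ip{a_t}{z}| \le \beta r + \frac{1}{m} \sum_t \big( |\ip{a_t}{z}| - r \big)_+
\le C\beta\sqrt{\log(e/\beta)} + Cb\d_k.
\end{equation}

Let $S$ be the union of the supports of $x$ and $H_s(v^{(j)})$, and let $v$ be the restriction of $v^{(j)}$ to $S$.
Apply \eqref{eq:invertibility} with $x' = x^{(j)}$, and \eqref{eq:flips} with $E$ the set of corrupted bits.
Taking the supremum over unit vectors $z$ supported in $S$, we obtain
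$$
\|v - x\|_2 \le \frac{1}{8} \|x^{(j)} - x\|_2 + Cb\d_k + C\beta\sqrt{\log(e/\beta)}.
$$
Since $H_s(v^{(j)})$ is a best $s$-sparse approximation of $v$, it lies within $2\|v - x\|_2$ of $x$.
Normalization at most doubles the distance to $x$. So $\|x^{(j+1)} - x\|_2 \le 4\|v - x\|_2$.
Since $b\d_k \le CL^{15} s/m$, the theorem follows by induction on $j$.
\end{proof}

\section{Fourier measurements} \label{sec:Fourier}

The Fourier coefficients of an $s$-sparse unit vector can be as large as $\sqrt{s}$. For this reason the thresholds in
Theorem~\ref{thm:Fourier} give comparable weight to all dyadic scales between $1$ and $\sqrt{s}$.

\begin{proof}[Proof of Theorem~\ref{thm:Fourier}(i)]
Let $\rho$ range over the integer powers of two in $[\d/64, 4\sqrt{s}]$. There are at most $CL$ of them, because $\d^{-3} s \le n$.
The proof of Lemma~\ref{lem:Maurey}, with the rows of $A$ in place of the characters, gives a set $\NN_\rho \subset \R^m$
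with $\log|\NN_\rho| \le CsL^2/\rho^2$ such that every vector $Az$ with $\|z\|_1 \le \sqrt{s}$ is within $\rho/8$ of $\NN_\rho$ in the $\ell_\infty$ norm.

For $w, w' \in \NN_\rho$, let $J_i$ be the open interval between $w_i$ and $w_i'$, shortened by $\rho/8$ at each end. It may be empty.
Call the triple $(\rho, w, w')$ {\em wide} if
$$
\sum_{i=1}^m \P\{\tau_i \in J_i\} \ge \frac{c_1 \d^3 m}{\rho^2 L^2},
$$
where $c_1$ is a small absolute constant. For a wide triple, the probability that $\tau_i \notin J_i$ for all $i$ is at most
$\exp(-c_1 \d^3 m/\rho^2 L^2)$. Since $m \ge C\d^{-3} sL^4$ and $\rho^2 \le 16s$, a union bound shows that with probability at least $1 - n^{-10}$,
every wide triple has $\tau_i \in J_i$ for some $i$. Assume that this event occurs.

Suppose that $\|\hat{x} - x\|_2 > \d$. Let $x'$ be the point of the segment $[x, \hat{x}]$ at distance $\d$ from $x$.
It is feasible for \eqref{eq:LP thresholds}, and $\|x'\|_1 \le \sqrt{s}$. Put $v = Ax$ and $v' = Ax'$.
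By feasibility, no $\tau_i$ lies strictly between $v_i$ and $v_i'$.

Let $k = \lceil 400s/\d^2 \rceil$. Split a vector $z$ into blocks of $k$ coordinates, in decreasing order of magnitude.
The Euclidean norms of all blocks but the first add up to at most $\|z\|_1/\sqrt{k}$. So \eqref{eq:RIP} implies
$$
\frac{\|z\|_2}{2} - \frac{5\|z\|_1}{2\sqrt{k}} \le \frac{\|Az\|_2}{\sqrt{m}} \le 2\|z\|_2 + \frac{2\|z\|_1}{\sqrt{k}}.
$$
Hence $\sum_i (v_i - v_i')^2 \ge \d^2 m/16$ and $\sum_i (1 + |v_i|)^2 \le 16m$.
The indices with $|v_i - v_i'| < \d(1 + |v_i|)/32$ contribute at most $\d^2 m/64$ to the first sum.
For the other indices, $\d/32 \le |v_i - v_i'| \le 4\sqrt{s}$. Thus for some $\rho$ there are at least $c\d^2 m/(\rho^2 L)$ indices with
\begin{equation} \label{eq:level}
\rho \le |v_i - v_i'| < 2\rho, \qquad 1 + |v_i| \le 64\rho/\d.
\end{equation}
Let $w, w' \in \NN_\rho$ approximate $v, v'$. Then every $J_i$ lies strictly between $v_i$ and $v_i'$, so it does not contain $\tau_i$.
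If \eqref{eq:level} holds, $J_i$ has length at least $\rho/2$, and the density of $\tau_i$ on it is at least $c\d/(\rho L)$.
So $(\rho, w, w')$ is wide, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fourier}(ii)]
The hypotheses force $s \ge 2$. Let $q$ be the power of two with $s/4 < q \le s/2$. The columns of $F$ are indexed by a group,
$\Z_2^{\log_2 n}$ or $\Z_n$, which has a subgroup of order $q$. The restrictions of the rows of $F$ to this subgroup take $q$ different values,
namely the rows of the matrix of the same type and order $q$. These are orthogonal and have norm $\sqrt{q}$.
Choose the value that is taken by the fewest rows of $A$. Let $I$ be the set of these rows, and let $h$ be the value itself,
normalized and extended by zero. Then $h$ is a $q$-sparse unit vector, and
$$
Ah = \sqrt{q} \, \mathbf{1}_I, \qquad r := |I| \le m/q \le 4m/s.
$$
Let $\d = c(s/m)^{1/3}$. The segment $[0,1/2]$ contains at least $1/(4\d)$ closed intervals of length $\d$ with disjoint interiors.
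For one of them, $[\theta, \theta + \d]$, the set $I' = \{ i \in I : \tau_i/\sqrt{q} \in [\theta, \theta + \d] \}$ has at most $8\d r$ elements.

We move the measurements in $I'$ away from their thresholds. Assume $r \ge 1$; otherwise take $z = 0$ below.
The submatrix $A_I$ of the rows in $I$ satisfies $A_I A_I^\tran = n \Id$, and its columns have squared norm at most $2r$.
Choose $q$ of these columns at random without replacement. By the matrix Chernoff bound \cite[Theorem~2.2]{Tropp}, the resulting
matrix $D$ satisfies $DD^\tran \succeq (q/2) \Id$ with probability at least $1 - r\exp(-q/16r)$. This is positive since $m \le cs^2/L$.
So there is a $q$-sparse vector $z$ with
$$
A_I z = 2\d\sqrt{q} \, \mathbf{1}_{I'}, \qquad
\|z\|_2 \le \sqrt{2/q} \cdot 2\d\sqrt{q|I'|} \le 8\sqrt{\d^3 r} \le 1/2.
$$
The vectors $x = z + \theta h$ and $x' = x + \d h$ are $s$-sparse, lie in the unit ball, and are at distance $\d$.
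For $i \notin I$ their measurements are equal. For $i \in I \setminus I'$ the measurements are $\theta\sqrt{q}$ and $(\theta + \d)\sqrt{q}$,
which lie strictly on the same side of $\tau_i$. For $i \in I'$ both are at least $(\theta + 2\d)\sqrt{q} > \tau_i$.
\end{proof}

\section*{Appendix. Large samples of a convolution}

\begin{lemmaA}
  Let $T$ be a frequency set, and let $\eta, u > 0$ and $\l \ge 1$. Let $\ZZ$ be the set of $s$-sparse $n \times 3$ matrices with
  $\|Z\|_F \le 8$, $\|Z\|_* \le u$ and $\|P_T Z\|_F \le \eta$. With probability at least $1 - 2e^{-\l}$, for every $Z \in \ZZ$
  one can write $g * P_T Z = W + W'$, where
  $$
  \max_{t \in G} \|W(t)\|_2 \le C\eta L^{3/2}, \qquad \|W'\|_F \le C \big( L^2\sqrt{s} + u\sqrt{\l} \big).
  $$
\end{lemmaA}

\begin{proof}
By \eqref{eq:norms} we may assume $u \le 8\sqrt{s}$. Put $u_j = 2^{-j} u$ and $J = \lceil L \rceil + 2$, so that $u_J \sqrt{n} \le \sqrt{s}$.
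By Lemma~\ref{lem:Maurey}, $\ZZ$ contains a $u_j$-net in the norm $\|\cdot\|_*$ with at most $\exp(CsL^2/u_j^2)$ points.
For $j = 0$ we take the net $\{0\}$. Let $Z_j$ be a point of the $j$-th net nearest to $Z$. The increment
$V_j = P_T(Z_j - Z_{j-1})$ takes at most $\exp(CsL^2/u_j^2)$ values, and
$$
\|V_j\|_F \le 2\eta, \qquad \|V_j\|_* \le 3u_j.
$$

Let $D$ be the set of matrices all of whose rows have norm at most $C\eta\sqrt{L}$. For a fixed $V_j$, each row of $g * V_j$ is a
centered Gaussian vector with second moment at most $4\eta^2$. So $g * V_j \in D$ with probability at least $1/2$.
By \eqref{eq:norms}, the Frobenius distance from $g * V_j$ to $D$ is a $3u_j$-Lipschitz function of $g$. By Gaussian concentration about the median,
it exceeds $3u_j\sqrt{2w}$ with probability at most $e^{-w}$. Take $w = CsL^2/u_j^2 + j + \l$ and a union bound.
With probability at least $1 - e^{-\l}$, for every $Z \in \ZZ$ the distance from $g * P_T Z_J = \sum_{j=1}^J g * V_j$ to the dilate $J \cdot D$ is at most
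$$
C \sum_{j=1}^J \big( L\sqrt{s} + u_j\sqrt{j + \l} \big) \le C \big( L^2\sqrt{s} + u\sqrt{\l} \big).
$$
Finally, $\|g\|_2 \le \sqrt{n} + \sqrt{2\l}$ with probability at least $1 - e^{-\l}$. In that case
$\|g * P_T(Z - Z_J)\|_F \le u_J \|g\|_2 \le \sqrt{s} + u\sqrt{2\l}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:reg tails}]
Apply Lemma~A with $s = k$, $T = \widehat{G}$, $\eta = 1$, $u = \sqrt{k}$ and $\l = 10L$ to matrices with one nonzero column.
With probability at least $1 - 2n^{-10}$, every $k$-sparse $z$ in the unit ball satisfies
$$
Az = w + w', \qquad \|w\|_\infty \le CL^{3/2}, \quad \|w'\|_2^2 \le CL^4 k.
$$
The set $K_{n,k}$ lies in twice the convex hull of such vectors \cite[Lemma~3.1]{PV}. So for large $C_1$, every $z \in K_{n,k}$ has
such a decomposition with $\|w\|_\infty \le b/2$ and $\|w'\|_2^2 \le \d_k m$. If $|\ip{a_t}{z}| > b$, then $|w_t'| > b/2 \ge 1$ and
$|\ip{a_t}{z}| - b \le |w_t'| \le |w_t'|^2$. Both inequalities in \eqref{eq:reg tails} follow by summing over $t$.
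\end{proof}

\end{document}
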